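\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Grid}{\mathbb{G}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Single-Lattice Codes for Gaussian Relay Networks with
Interference: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian relay networks in which the links leaving a node
are orthogonal and the signals entering a node add up. Nam, Chung, and
Lee determined the multicast capacity of these networks to within a
constant that depends only on the graph. Their proof uses chains of
nested lattices that are good for covering and coding, and a
submodularity argument on a time-expanded network. We give a short,
self-contained proof of their theorem, with the same rate and gap, for
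arbitrary powers and graphs with cycles. Each receiver has one lattice,
defined by a single congruence, and decodes the real sum of its incoming
codewords. Each relay encodes everything it has decoded so far. The only
geometric fact needed is that a ball contains about as many points of a
fine cubic grid as its volume suggests.
\end{abstract}

\section{Introduction} \label{SEC:Intro}

The multicast capacity of a relay network is known only for special
classes of networks. For wireline networks it equals the minimum cut
\cite{Ahlswede}. For general Gaussian networks it lies within a constant
of the cut-set bound \cite{ADT}. Between these two models are the
networks whose outgoing links are orthogonal but whose incoming signals
interfere. There, a structured code lets a relay decode a function of
its incoming codewords without decoding each of them \cite{NazerGastpar}.

For the Gaussian networks of this class, Nam, Chung, and Lee
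\cite[Theorem 1]{NCL} found an achievable rate that falls short of a
cut-set upper bound by at most the sum of the logarithms of the
in-degrees. Their proof has two parts. For a multiple-access channel
(MAC) with $K$ senders, they build a chain of $K+1$ lattices from the
existence theorems in \cite{ErezZamir,ELZ,KP}, and analyze a dithered
modulo-lattice scheme by comparing its noise with a Gaussian. They then
unfold the network in time and use a submodularity lemma to control the
cuts that vary from layer to layer.

Later work offers two substitutes for the first part. Ordentlich and
Erez \cite{OE} gave a simpler construction of lattice chains, and using
it in \cite{NCL} is the simplest earlier route known to us. One must
still prove that the shaping lattices are good for quantization, that
the fine lattice is good for coding, and that mixtures of Voronoi
dithers and noise concentrate in norm. Lim et al.\ \cite{Lim} obtain
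computation rates from nested linear codes, by way of typicality
encoding, a Markov lemma for such codes, and a limit from discrete to
continuous inputs. Either route must be followed by a network argument.

In this paper, we prove the theorem of \cite{NCL} from first principles.
The starting point is that the network argument needs no group structure
on the codebooks. It needs only that the decoded function changes
whenever exactly one codeword changes. The real sum has this property,
so we can discard the shaping lattices and the modulo operations. We draw
the transmitted vectors uniformly from balls, choose a lattice
independently, and only then define each codebook as the part of its
ball lying in the coset of the transmitted vector. The effective noise is
then independent of the lattice, the codebooks are large by the
pigeonhole principle, and unequal powers just mean unequal radii. In the
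network, each relay encodes its whole history. The set of nodes that can
tell two messages apart can then only grow, so a bound for one block and
one cut of the original graph suffices.

Most of the ingredients have precedents. Closest to our MAC code is the
second scheme of Wilson et al.\ \cite{Wilson}, who decode the real sum
of two equal-power codewords taken from lattice translates in a ball.
They use a minimum-angle decoder, Blichfeldt's principle, and the
Minkowski--Hlawka theorem. Recovering a sum through a common linear map
goes back to K\"orner and Marton \cite{KM}. Averaging over lattices
defined by congruences is classical; see Loeliger \cite{Loeliger}. The
scaling at the receiver is that of Erez and Zamir \cite{ErezZamir},
estimates like our Lemmas \ref{LEM:Count} and \ref{LEM:Noise} are used
in \cite{OE}, and a random coset replaces the shaping lattice for a
single user in \cite{CDL}. On the network side, random relay maps and
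the distinguishability argument come from \cite{Ahlswede,ADT}. Encoding
one long message in every block is familiar from \cite{NNC}, and relay
memory appears in the unfolded networks of \cite{KRV}. Counting the
rounds in which a growing set fails to grow is Haeupler's method for
network coding gossip \cite{Haeupler}. Our contribution is to arrange
these ideas so that the full theorem follows without any lattice
existence theorem or network coding theorem. We quote only Fano's
inequality, basic properties of entropy \cite{CoverThomas}, Chebyshev's
inequality, and the weak law of large numbers.

Section \ref{SEC:Model} sets up the model, Section \ref{SEC:Gaussian}
states and proves the theorem, and Section \ref{SEC:Conclusion} comments
on its scope. Three routine estimates are proved in the Appendix.

\section{Relay networks with interference} \label{SEC:Model}

\subsection{System model and notations}

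We keep the model of \cite{NCL}. Let $(V,E)$ be a finite directed graph,
possibly with cycles. It has a source $s$ with no incoming edge and a
nonempty set $D \subseteq V \setminus \{s\}$ of destinations. Write
$\Delta(v) = \{u : (u,v) \in E\}$. A \emph{cut} is a set $S \subset V$
that contains $s$ and omits some destination, and $\Gamma$ is the family
of cuts. For $S \in \Gamma$, put
\[
\Delta_S(v) = \Delta(v) \cap S, \qquad
\bar{S}^c = \{ v \in S^c : \Delta_S(v) \neq \emptyset \}.
\]
At time $t$, edge $(u,v)$ carries a real input $X_{u,v}^{(t)}$, and node
$v \neq s$ observes $Y_v^{(t)}$. We write
$Y_v^t = (Y_v^{(1)},\ldots,Y_v^{(t)})$. Logarithms are binary,
$C(x) = \frac12 \log(1+x)$, and $[x]^+ = \max\{x,0\}$.

\subsection{Coding for the relay network with interference}

A code of length $N$ carries a message $W$, uniform on $\{1,\ldots,M\}$.
The inputs of the source are functions of $W$. The inputs of any other
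node $u$ at time $t$ are functions of $Y_u^{t-1}$. Each $d \in D$
estimates $W$ from $Y_d^N$, and $P_e$ is the probability that some
estimate is wrong. A rate $R$ is \emph{achievable} if there are codes
with $M \geq 2^{NR}$ and $P_e \to 0$ as $N \to \infty$. The supremum of
such rates is the \emph{multicast capacity}.

\section{Gaussian relay networks with interference} \label{SEC:Gaussian}

In the Gaussian network, the outputs and the power constraints are
\[
Y_v^{(t)} = \sum_{u \in \Delta(v)} X_{u,v}^{(t)} + Z_v^{(t)},
\qquad
\frac1N \sum_{t=1}^N \bigl(X_{u,v}^{(t)}\bigr)^2 \leq P_{u,v},
\]
where the $Z_v^{(t)}$ are standard Gaussian variables, independent of
each other and of $W$. Edges of zero power carry nothing and may be
deleted, so we take all $P_{u,v} > 0$.

\begin{theorem}[Nam, Chung, and Lee \cite{NCL}] \label{TH:Main}
Define
\begin{align*}
R_U &= \min_{S \in \Gamma} \sum_{v \in \bar{S}^c}
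C\Biggl( \biggl( \sum_{u \in \Delta_S(v)} \sqrt{P_{u,v}} \biggr)^2
\Biggr), \\
R_L &= \min_{S \in \Gamma} \sum_{v \in \bar{S}^c}
\Biggl[ \frac12 \log \Biggl( \biggl(
\frac{1}{\sum_{u \in \Delta(v)} P_{u,v}} + 1 \biggr)
\max_{u \in \Delta_S(v)} P_{u,v} \Biggr) \Biggr]^+ .
\end{align*}
The multicast capacity lies between $R_L$ and $R_U$, and
\begin{equation} \label{EQ:Gap}
R_U - R_L \leq \sum_{v \in V \setminus \{s\}} \log |\Delta(v)|,
\end{equation}
where nodes with no incoming edge are left out of the sum.
\end{theorem}

\begin{remark}
The codes below are deterministic and meet the power constraints for
every message and every noise realization. The upper bound holds even
if the constraints are imposed only in expectation.
\end{remark}

We prove the upper bound, the achievability of all rates below $R_L$,
and the gap, in that order.

\subsection{Upper bound}

This is the usual cut-set argument. Fix a cut $S$ and a destination
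$d \in S^c$. For $v \in S^c$, let
\[
A_v^{(t)} = \sum_{u \in \Delta_S(v)} X_{u,v}^{(t)}, \qquad
\tilde{Y}_v^{(t)} = A_v^{(t)} + Z_v^{(t)},
\]
and let $\tilde{Y}$ be the collection of all $\tilde{Y}_v^{(t)}$. The
inputs of nodes in $S^c$ depend only on their past outputs. By induction
on $t$, therefore, $\tilde{Y}$ determines all outputs in $S^c$,
including $Y_d^N$.

The message and the noise before time $t$ determine all inputs up to
time $t$, and they are independent of the noise at time $t$. The chain
rule, with this extra conditioning, gives
$h(\tilde{Y} \mid W) \geq \sum_{v \in S^c} \sum_t h(Z_v^{(t)})$. Hence,
by Fano's inequality,
\begin{align*}
(1-P_e) \log M - 1 \leq I(W;\tilde{Y})
&\leq \sum_{v \in S^c} \sum_{t=1}^N
\Bigl( h\bigl(\tilde{Y}_v^{(t)}\bigr) - h\bigl(Z_v^{(t)}\bigr) \Bigr) \\
&\leq N \sum_{v \in S^c}
C\biggl( \frac1N \sum_{t=1}^N \Ex \bigl(A_v^{(t)}\bigr)^2 \biggr).
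\end{align*}
The last step uses the Gaussian bound on entropy and the concavity of
$C$. By the triangle inequality, the argument of $C$ is at most
$(\sum_{u \in \Delta_S(v)} \sqrt{P_{u,v}})^2$, which is zero for
$v \notin \bar{S}^c$. Dividing by $N$, letting $N \to \infty$, and
minimizing over $S$ shows that no rate above $R_U$ is achievable.

\subsection{Grids and random lattices}

All codewords will lie in the grid $\Grid = \frac1n \mathbb{Z}^n$. For
$\mathbf{c} \in \mathbb{R}^n$ and $r > 0$, let
\[
\Ball(\mathbf{c},r) =
\{ \mathbf{x} \in \Grid : \|\mathbf{x}-\mathbf{c}\| \leq r\sqrt{n} \}.
\]
Let $\kappa_n$ be $n^n$ times the volume of a Euclidean ball of radius
$\sqrt{n}$. Such a ball contains a unit cube, so $\kappa_n \geq n^n$. We
write $\asymp$ for equality, for large $n$, up to positive factors
bounded above and below independently of $n$.

\begin{lemma} \label{LEM:Count}
For fixed $r > 0$, we have $|\Ball(\mathbf{c},r)| \asymp \kappa_n r^n$,
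uniformly in $\mathbf{c}$.
\end{lemma}

The proof, a comparison of volumes, is in Appendix \ref{APP:Count}.

Given a positive integer $q$, draw $\mathbf{a}$ uniformly from
$\{0,\ldots,q-1\}^n$ and define the additive map
\begin{equation} \label{EQ:Hash}
\phi : \Grid \to \mathbb{Z}/q\mathbb{Z}, \qquad
\phi(\mathbf{x}) = \langle \mathbf{a}, n\mathbf{x} \rangle \bmod q .
\end{equation}
Its kernel is a lattice with at most $q$ cosets in $\Grid$.

\begin{lemma} \label{LEM:Hash}
For every nonzero $\mathbf{x} \in \Grid$, we have
$\Pr\{\phi(\mathbf{x}) = 0\} \leq n\|\mathbf{x}\|/q$.
\end{lemma}

\begin{IEEEproof}
Choose $j$ such that the integer $z = nx_j$ is nonzero, and fix all
entries of $\mathbf{a}$ except $a_j$. A congruence
$a_j z \equiv b \pmod q$ has at most
$\gcd(z,q) \leq |z| \leq n\|\mathbf{x}\|$ solutions $a_j$.
\end{IEEEproof}

\subsection{Lattice codes for a Gaussian MAC}

Consider one receiver with $K$ senders of powers $P_1,\ldots,P_K > 0$,
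and set
\[
P = \sum_{i=1}^K P_i, \qquad \alpha = \frac{P}{1+P}, \qquad
R_i^* = \biggl[ \frac12 \log \frac{P_i}{\alpha} \biggr]^+ .
\]
In $n$ channel uses the receiver observes
$\mathbf{Y} = \mathbf{T} + \mathbf{Z}$, where
$\mathbf{T} = \mathbf{X}_1 + \cdots + \mathbf{X}_K$ and
$\mathbf{Z} \sim \mathcal{N}(\mathbf{0},\mathbf{I})$ is independent of
the inputs.

\begin{theorem} \label{TH:MAC}
Let $0 < \epsilon < 1$. For all large $n$, there are finite sets
$\Code_i \subseteq \Ball(\mathbf{0},\sqrt{P_i})$ with
$|\Code_i| \geq 2^{n(R_i^* - \epsilon)}$ and a decoder
$Q : \mathbb{R}^n \to \Code_1 + \cdots + \Code_K$ such that
$\Pr\{Q(\mathbf{Y}) \neq \mathbf{T}\} \leq \epsilon$ when the
$\mathbf{X}_i$ are independent and uniform on the $\Code_i$.
\end{theorem}

The proof occupies the rest of this subsection. Put
\[
r = 2^{\epsilon/2} \sqrt{\alpha}, \qquad
q = \lceil n^2 \kappa_n r^n \rceil, \qquad
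\Ball_i = \Ball(\mathbf{0},\sqrt{P_i}).
\]
Since $\kappa_n \geq n^n$, we have $q \asymp n^2 \kappa_n r^n$.

\vspace{2mm}\noindent\textbf{\emph{Encoding}}\vspace{2mm}

Draw each $\mathbf{X}_i$ uniformly from the whole ball $\Ball_i$, and
draw $\phi$ as in (\ref{EQ:Hash}), all independently. Then define
\[
\Code_i = \{ \mathbf{x} \in \Ball_i :
\phi(\mathbf{x}) = \phi(\mathbf{X}_i) \}.
\]
The codebooks are determined by
$\omega = (\mathbf{a},\phi(\mathbf{X}_1),\ldots,\phi(\mathbf{X}_K))$.
Given $\omega$, the $\mathbf{X}_i$ are independent and uniform on the
$\Code_i$, as the theorem requires.

Call $\Code_i$ \emph{small} if $|\Code_i| < |\Ball_i|/(nq)$. The map
$\phi$ splits $\Ball_i$ into at most $q$ classes, so the small classes
together contain at most $|\Ball_i|/n$ points. Thus
\begin{equation} \label{EQ:Small}
\Pr\{\text{some $\Code_i$ is small}\} \leq K/n .
\end{equation}
By Lemma \ref{LEM:Count},
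\[
\frac{|\Ball_i|}{nq} \asymp n^{-3}\, 2^{-n\epsilon/2}
\Bigl( \frac{P_i}{\alpha} \Bigr)^{n/2}.
\]
Also $|\Code_i| \geq 1$, which covers the case $R_i^* = 0$. For large
$n$, a codebook that is not small therefore has at least
$2^{n(R_i^*-\epsilon)}$ points.

\vspace{2mm}\noindent\textbf{\emph{Decoding}}\vspace{2mm}

Let $Q(\mathbf{y})$ be the point of $\Code_1 + \cdots + \Code_K$ nearest
to $\alpha\mathbf{y}$, with ties broken lexicographically. The first
fact we need about it does not involve $\phi$.

\begin{lemma} \label{LEM:Noise}
If the $\mathbf{X}_i$ are independent and uniform on the balls
$\Ball_i$, then
$\Pr\{\mathbf{T} \notin \Ball(\alpha\mathbf{Y},r)\} \to 0$ as
$n \to \infty$.
\end{lemma}

This is a second-moment calculation, given in Appendix \ref{APP:Noise}.

Suppose that $\mathbf{T} \in \Ball(\alpha\mathbf{Y},r)$ but
$\mathbf{x} = Q(\mathbf{Y})$ differs from $\mathbf{T}$. Then
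$\mathbf{x}$ also lies in $\Ball(\alpha\mathbf{Y},r)$, so
$0 < \|\mathbf{x}-\mathbf{T}\| \leq 2r\sqrt{n}$. Moreover
$\phi(\mathbf{x}-\mathbf{T}) = 0$, because $\phi$ is constant on
$\Code_1 + \cdots + \Code_K$. The pair $(\mathbf{T},\mathbf{Y})$ is
independent of $\phi$. Conditioning on this pair and applying Lemma
\ref{LEM:Hash} to each such grid point $\mathbf{x}$ gives
\begin{equation} \label{EQ:MACError}
\Pr\{Q(\mathbf{Y}) \neq \mathbf{T}\}
\leq \Pr\{\mathbf{T} \notin \Ball(\alpha\mathbf{Y},r)\}
+ \max_{\mathbf{c}} |\Ball(\mathbf{c},r)| \cdot \frac{2rn^{3/2}}{q}.
\end{equation}
The first term tends to zero by Lemma \ref{LEM:Noise}. The second is
$O(n^{-1/2})$ by Lemma \ref{LEM:Count} and the choice of $q$.

By (\ref{EQ:Small}) and (\ref{EQ:MACError}), the event that some
codebook is small or the decoder errs has probability at most $\epsilon$
for large $n$. Fix a value of $\omega$ under which its conditional
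probability is at most $\epsilon$. No codebook is small for this value,
since otherwise the conditional probability would be one. This proves
Theorem \ref{TH:MAC}. \hfill$\Box$

\subsection{Achievable multicast rate}

Let $0 < R < R_L$. Choose an integer $B > |V|$ so large that, for all
sufficiently small $\epsilon > 0$,
\begin{equation} \label{EQ:Choice}
BR < (B - |V|)(R_L - |V|\epsilon),
\end{equation}
and fix such an $\epsilon$. Given a large $N$, let
$M = \lceil 2^{NR} \rceil$ and $n = \lfloor N/B \rfloor$. We use $B$
blocks of length $n$ and send zeros in the remaining channel uses.

Apply Theorem \ref{TH:MAC} to the MAC at each node $v$ to obtain
codebooks $\Code_{u,v}$, $u \in \Delta(v)$, and a decoder $Q_v$. If $v$
has no incoming edge, let $Q_v \equiv \mathbf{0}$. Since
$1/\alpha = 1/P + 1$, the definition of $R_L$ gives
\begin{equation} \label{EQ:Cut}
\prod_{v \in \bar{S}^c} \; \min_{u \in \Delta_S(v)}
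\frac{1}{|\Code_{u,v}|}
\;\leq\; \rho \triangleq 2^{-n(R_L - |V|\epsilon)}
\qquad \text{for every } S \in \Gamma .
\end{equation}

\vspace{2mm}\noindent\textbf{\emph{Encoding}}\vspace{2mm}

At the end of each block, every node $v \neq s$ applies $Q_v$ to the
vector received in that block. Its \emph{history} is the list of all the
sums it has decoded so far, and is initially empty. The history of the
source is always the message. Each node has finitely many possible
histories.

For every edge $(u,v)$, block $k$, and possible history $H$ of $u$
before block $k$, draw a table entry $f_{u,v,k}(H)$ uniformly from
$\Code_{u,v}$. All entries are independent of each other, of the
message, and of the noise. In block $k$, node $u$ with history $H$ sends
$f_{u,v,k}(H)$ on edge $(u,v)$. This rule is causal, and each block has
energy at most $nP_{u,v}$.

\vspace{2mm}\noindent\textbf{\emph{Decoding}}\vspace{2mm}

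Let $H_{v,k}(w)$ be the history that $v$ would have after $k$ blocks if
the message were $w$ and all sums were decoded correctly. That is,
$H_{s,k}(w) = w$ and, for $v \neq s$,
\begin{equation} \label{EQ:Ideal}
H_{v,k}(w) = \bigl( \mathbf{T}_{v,1}(w),\ldots,\mathbf{T}_{v,k}(w) \bigr),
\qquad
\mathbf{T}_{v,k}(w) = \sum_{u \in \Delta(v)}
f_{u,v,k}\bigl(H_{u,k-1}(w)\bigr).
\end{equation}
Note that $H_{v,k}(w)$ depends only on $w$ and the tables of blocks
$1,\ldots,k$. Destination $d$ outputs a message $w$ for which
$H_{d,B}(w)$ equals its actual history, and outputs $1$ if there is none.

\vspace{2mm}\noindent\textbf{\emph{Calculation of the probability of
error}}\vspace{2mm}

Let $\mathbf{Z}_{v,k}$ be the noise at $v$ in block $k$. Suppose that
$w$ is sent, and consider two events:
\begin{itemize}
\item $\mathcal{E}_1$:
$Q_v(\mathbf{T}_{v,k}(w) + \mathbf{Z}_{v,k}) \neq \mathbf{T}_{v,k}(w)$
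for some $v \neq s$ and some $k$;
\item $\mathcal{E}_2$: $H_{d,B}(w') = H_{d,B}(w)$ for some $d \in D$ and
some $w' \neq w$.
\end{itemize}
Outside $\mathcal{E}_1$, induction on $k$ shows that the actual
histories are the $H_{v,k}(w)$. Outside
$\mathcal{E}_1 \cup \mathcal{E}_2$, every destination therefore outputs
$w$.

Given the tables of the earlier blocks, the summands of
$\mathbf{T}_{v,k}(w)$ are independent, uniform on their codebooks, and
independent of $\mathbf{Z}_{v,k}$. Theorem \ref{TH:MAC} thus gives
$\Pr\{\mathcal{E}_1\} \leq B|V|\epsilon$.

The event $\mathcal{E}_2$ depends on the tables alone. Fix $d \in D$ and
$w' \neq w$, and let
\[
S_k = \{ v \in V : H_{v,k}(w) \neq H_{v,k}(w') \}.
\]
Two lists that differ still differ after they are extended, so
\[
\{s\} = S_0 \subseteq S_1 \subseteq \cdots \subseteq S_B .
\]
Say that block $k$ \emph{stalls} if $d \notin S_{k-1}$ and
$S_k = S_{k-1}$.

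\begin{lemma} \label{LEM:Stall}
Given any tables for blocks $1,\ldots,k-1$, block $k$ stalls with
probability at most $\rho$.
\end{lemma}

\begin{IEEEproof}
The given tables fix the histories after $k-1$ blocks, and hence
$S = S_{k-1}$. We may assume $d \notin S$, so that $S$ is a cut. A stall
requires
\begin{equation} \label{EQ:Collision}
\mathbf{T}_{v,k}(w) = \mathbf{T}_{v,k}(w')
\end{equation}
for every $v \in \bar{S}^c$. Take such a $v$ and any
$u \in \Delta_S(v)$. The two histories of $u$ differ, so the entry
$f_{u,v,k}(H_{u,k-1}(w'))$ occurs exactly once when both sides of
(\ref{EQ:Collision}) are expanded by (\ref{EQ:Ideal}). Once all other
entries are fixed, at most one value of this entry satisfies the
equation. Hence (\ref{EQ:Collision}) has probability at most
$1/|\Code_{u,v}|$. Different nodes $v$ use the tables of disjoint sets
of edges, so these events are independent. Now apply (\ref{EQ:Cut}).
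\end{IEEEproof}

By successive conditioning, any $m$ specified blocks all stall with
probability at most $\rho^m$. The set $S_k$ grows fewer than $|V|$
times, so if $d \notin S_B$, then some $B - |V|$ blocks all stall. There
are at most $2^B$ choices of these blocks. Summing over them, over $d$,
and over the $M - 1 \leq 2^{(n+1)BR}$ messages $w'$, we obtain
\[
\Pr\{\mathcal{E}_2\} \leq |D|\, 2^B\, 2^{(n+1)BR} \rho^{B-|V|},
\]
which tends to zero by (\ref{EQ:Choice}).

For all large $N$, the average of $P_e$ over the tables is thus at most
$(B|V|+1)\epsilon$, and some fixed choice of tables does as well. Since
$\epsilon$ can be taken arbitrarily small with $B$ fixed, $R$ is
achievable.

\subsection{Gap between the upper and lower bounds}

The last step is the elementary comparison made in \cite{NCL}. We prove
it in Appendix \ref{APP:Gap}.

\begin{lemma} \label{LEM:Gap}
Let $P_1,\ldots,P_K > 0$ have sum $P$. For nonempty
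$A \subseteq \{1,\ldots,K\}$ and $p = \max_{i \in A} P_i$,
\[
C\Biggl( \biggl( \sum_{i \in A} \sqrt{P_i} \biggr)^2 \Biggr)
\leq \biggl[ \frac12 \log \Bigl( \frac{p}{P} + p \Bigr) \biggr]^+
+ \log K .
\]
\end{lemma}

Take a cut $S$ that attains $R_L$, and apply the lemma at each
$v \in \bar{S}^c$ with $K = |\Delta(v)|$ and $A = \Delta_S(v)$. Summing
gives $R_U \leq R_L + \sum_{v \in \bar{S}^c} \log|\Delta(v)|$. This
implies (\ref{EQ:Gap}) and completes the proof of Theorem \ref{TH:Main}.
\hfill$\Box$

\section{Conclusion} \label{SEC:Conclusion}

We have proved the multicast theorem of Nam, Chung, and Lee with one
random congruence per receiver and random tables indexed by histories.
Decoding the real sum removes the shaping lattices, and remembering past
sums removes the time expansion and the submodularity lemma. The
auxiliary results of \cite{NCL} on lattice chains and on the error
exponent of nested lattice decoding are neither used nor reproved here,
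and we have not treated its separate theorem on finite-field networks.
Our argument shows that codes exist and makes no claim about efficient
encoding or decoding.

\appendix

\subsection{Proof of Lemma \ref{LEM:Count}} \label{APP:Count}

The cubes of side $1/n$ centered at the points of $\Grid$ tile
$\mathbb{R}^n$. Each has volume $n^{-n}$ and lies within distance
$\sqrt{n}/(2n)$ of its center. For $n > 1/(2r)$, the union of the cubes
centered in $\Ball(\mathbf{c},r)$ therefore lies between the Euclidean
balls about $\mathbf{c}$ of radii $(r - \frac{1}{2n})\sqrt{n}$ and
$(r + \frac{1}{2n})\sqrt{n}$. Comparing volumes,
\[
\Bigl( 1 - \frac{1}{2rn} \Bigr)^n
\leq \frac{|\Ball(\mathbf{c},r)|}{\kappa_n r^n}
\leq \Bigl( 1 + \frac{1}{2rn} \Bigr)^n .
\]
The two bounds tend to $e^{-1/(2r)}$ and $e^{1/(2r)}$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM:Noise}} \label{APP:Noise}

The set $\Ball_i$ is invariant under sign changes and permutations of
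coordinates. The coordinates of $\mathbf{X}_i$ are therefore centered
and uncorrelated, each with variance at most $P_i$. By independence, for
$j \neq i$,
\[
\Ex \langle \mathbf{X}_i,\mathbf{X}_j \rangle^2 \leq nP_iP_j, \qquad
\Ex \langle \mathbf{X}_i,\mathbf{Z} \rangle^2 \leq nP_i .
\]
By Chebyshev's inequality, these inner products divided by $n$ tend to
zero in probability. Also $\|\mathbf{X}_i\|^2 \leq nP_i$, and
$\|\mathbf{Z}\|^2/n \to 1$ in probability. Expanding the squared norm of
$\alpha\mathbf{Y} - \mathbf{T}
= \alpha\mathbf{Z} - (1-\alpha)\sum_i \mathbf{X}_i$ gives
\[
\frac1n \|\alpha\mathbf{Y} - \mathbf{T}\|^2
\leq \alpha^2 + (1-\alpha)^2 P + \delta_n = \alpha + \delta_n,
\]
where $\delta_n \to 0$ in probability. The lemma follows because
$\mathbf{T} \in \Grid$ and $r^2 > \alpha$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM:Gap}} \label{APP:Gap}

Since $\sum_{i \in A} \sqrt{P_i} \leq |A|\sqrt{p}$, it suffices to show
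that
\[
1 + |A|^2 p \leq K^2 \max\{1,\; p/P + p\}.
\]
If $|A| < K$, the left side is at most
$(1 + (K-1)^2)\max\{1,p\} \leq K^2 \max\{1,p\}$. If $|A| = K$, then
$P \leq Kp$, so $K^2(p/P + p) \geq K + K^2p \geq 1 + K^2p$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ahlswede}
R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information
flow,'' \emph{IEEE Trans. Inform. Theory}, vol. 46, no. 4, 2000.

\bibitem{ADT}
A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network
information flow: A deterministic approach,'' \emph{IEEE Trans. Inform.
Theory}, vol. 57, no. 4, 2011; arXiv:0906.5394.

\bibitem{NazerGastpar}
B. Nazer and M. Gastpar, ``The case for structured random codes in
network capacity theorems,'' \emph{European Trans. Telecomm.}, vol. 19,
no. 4, 2008; arXiv:0802.0342.

\bibitem{NCL}
W. Nam, S.-Y. Chung, and Y. H. Lee, ``Nested lattice codes for Gaussian
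relay networks with interference,'' arXiv:0902.2436, 2009.

\bibitem{ErezZamir}
U. Erez and R. Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the
AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans.
Inform. Theory}, vol. 50, no. 10, 2004.

\bibitem{ELZ}
U. Erez, S. Litsyn, and R. Zamir, ``Lattices which are good for (almost)
everything,'' \emph{IEEE Trans. Inform. Theory}, vol. 51, no. 10, 2005.

\bibitem{KP}
D. Krithivasan and S. S. Pradhan, ``A proof of the existence of good
nested lattices,'' Tech. Rep. CSPL-384, Univ. of Michigan, 2007.

\bibitem{OE}
O. Ordentlich and U. Erez, ``A simple proof for the existence of `good'
pairs of nested lattices,'' \emph{IEEE Trans. Inform. Theory}, vol. 62,
no. 8, 2016; arXiv:1209.5083.

\bibitem{Lim}
S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``A joint
typicality approach to algebraic network information theory,''
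arXiv:1606.09548, 2016.

\bibitem{Wilson}
M. P. Wilson, K. Narayanan, H. Pfister, and A. Sprintson, ``Joint
physical layer coding and network coding for bi-directional relaying,''
arXiv:0805.0012, 2008.

\bibitem{KM}
J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary
sources,'' \emph{IEEE Trans. Inform. Theory}, vol. 25, no. 2, 1979.

\bibitem{Loeliger}
H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,''
\emph{IEEE Trans. Inform. Theory}, vol. 43, no. 6, 1997.

\bibitem{CDL}
A. Campello, D. Dadush, and C. Ling, ``AWGN-goodness is enough:
Capacity-achieving lattice codes based on dithered probabilistic
shaping,'' arXiv:1707.06688, 2017.

\bibitem{NNC}
S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network
coding,'' \emph{IEEE Trans. Inform. Theory}, vol. 57, no. 5, 2011.

\bibitem{KRV}
S. Kannan, A. Raja, and P. Viswanath, ``Approximately optimal wireless
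broadcasting,'' arXiv:1011.2835, 2010.

\bibitem{Haeupler}
B. Haeupler, ``Analyzing network coding gossip made easy,''
arXiv:1010.0558, 2010.

\bibitem{CoverThomas}
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory},
Wiley, New York, 1991.

\end{thebibliography}
\end{document}
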